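\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{A short proof of the He--Wang--Yu theorem\\ on 3-vertices in $K_4^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a 5-connected graph and let $x_1$ be a vertex of degree 3 in an
induced $K_4^-$ of $G$. Suppose that every $K_4^-$ in $G$ contains $x_1$ as
a vertex of degree 3. We show that the induced $K_4^-$ can be chosen so
that $G$ still contains a subdivision of $K_5$ when $x_1$ keeps only its
three edges in that $K_4^-$ and any two other edges. This implies the main
theorem of the third paper in the proof of the Kelmans--Seymour conjecture
by He, Wang and Yu. The proof uses only the theorems of Menger and Perfect,
the two paths theorem, and Euler's formula.
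\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $TK_5$ for a
subdivision of $K_5$, and call its five vertices of degree 4 its
{\it branch vertices}. The graph $K_4^-$ is $K_4$ with one edge removed; a
$K_4^-$ in a graph need not be induced. The conjecture of
Kelmans~\cite{Ke79} and Seymour asserts that a 5-connected graph without
$TK_5$ is planar. Ma and Yu~\cite{MY10,MY13} proved it for graphs that
contain $K_4^-$, and He, Wang and Yu~\cite{HWY1,HWY2,HWY3,HWY4} proved it in
general.

The proof of He, Wang and Yu contracts a connected subgraph to a single
vertex, and then looks for a $TK_5$ that can be lifted to the original
graph. This requires control over the edges used at the contracted vertex.
The main result of \cite{HWY3} gives such control when that vertex has
degree 3 in a $K_4^-$.

\begin{theo}\label{HWY}
Suppose that $G$ is 5-connected and nonplanar, and that four vertices
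$x_1,x_2,y_1,y_2$ induce a $K_4^-$ in $G$ with missing edge $y_1y_2$. Then
at least one of the following is true:
\begin{itemize}
\item[$(i)$] Some $TK_5$ in $G$ does not have $x_1$ as a branch vertex.
\item[$(ii)$] Some $K_4^-$ in $G$ avoids $x_1$ or has $x_1$ as a vertex of
degree 2.
\item[$(iii)$] The vertices $x_2,y_1,y_2$ can be chosen, subject to the
hypothesis, so that $G-\{x_1v: v\notin\{z_0,z_1,x_2,y_1,y_2\}\}$ contains
$TK_5$ for all distinct $z_0,z_1\in N(x_1)-\{x_2,y_1,y_2\}$.
\end{itemize}
\end{theo}

The proof in \cite{HWY3}, the only one we know of, removes a nonseparating
path and analyzes the remaining chain of blocks. It depends on results from
\cite{HWY1,HWY2,KMY15,MY10}. We give a short proof that uses none of those
results. It also shows that nonplanarity and outcome $(i)$ can be omitted.

\begin{theo}\label{main}
Suppose that $G$ is 5-connected, and that four vertices $x_1,x_2,y_1,y_2$
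induce a $K_4^-$ in $G$ with missing edge $y_1y_2$. Then $(ii)$ or $(iii)$
of Theorem~\ref{HWY} holds.
\end{theo}

The idea is to study three independent $y_1$-$y_2$ paths in
$G-\{x_1,x_2\}$. In a counterexample, $x_1$ attaches to only one of them
and $x_2$ to only one other, as they would in a planar graph. The two paths
theorem lets us choose the three paths with a ``jump'' between those two.
If $x_1$ and $x_2$ both attach on the same side of the jump, we find
$TK_5$. Otherwise we find a 3-cut, and repeat the argument on one side of it.

Several ingredients come from earlier work. The count in Lemma~\ref{cross}
is a form of the discharging argument for Proposition~2.3 of \cite{HWY1}.
Lemma~\ref{reroute} is proved by the standard reduction to a unique linkage
(see \cite{MWZ} for such linkages), and is in the spirit of the results on
jumps and crosses in \cite{NT16}. Both kinds of $TK_5$ that we construct
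occur in \cite{HWY3}. So does the idea, used in Lemma~\ref{fourfan}, of
replacing $y_2$ by a third common neighbor of $x_1$ and $x_2$.

Section 2 contains the classical tools and two consequences. In Section 3
we describe how $x_1$ and $x_2$ attach to the three paths. In Section 4 we
build a substructure on one side of a jump, and in Section 5 we prove
Theorem~\ref{main}.

\section{Lemmas}

We often identify a subgraph with its vertex set, and write $[2]=\{1,2\}$.
For a set $B$ of vertices of a graph $L$, the set of vertices outside $B$
with a neighbor in $B$ is $N_L(B)$. A path may consist of one vertex. For a
path $P$, its interior is $P^\circ$ and its subpath between $u$ and $v$ is
$P[u,v]$. A round bracket, as in $P(u,v]$, excludes the corresponding end.

Let $W$ be a set of vertices and $v\notin W$. A {\it $k$-fan} from $v$ to
$W$ consists of $k$ paths from $v$, its {\it legs}, which pairwise meet only
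in $v$ and each of which meets $W$ exactly in its last vertex. These last
vertices are the {\it ends} of the fan. By truncation, a $k$-fan to $W$
gives a $k$-fan to every larger set not containing $v$. Part (a) of the
first lemma is Menger's theorem, and (b) is due to Perfect~\cite{Pe68}.

\begin{lem}\label{fan}
Let $L$ be a graph, $W\subseteq V(L)$ and $v\in V(L)-W$.
\begin{itemize}
\item[\rm (a)] There is a $k$-fan from $v$ to $W$ unless some set of fewer
than $k$ vertices of $L-v$ meets all $v$-$W$ paths. In particular, there is
one if $L$ is $k$-connected and $|W|\ge k$.
\item[\rm (b)] If there is a $k$-fan from $v$ to $W$, then the ends of any
smaller fan from $v$ to $W$ are among the ends of some $k$-fan from $v$
to $W$.
\end{itemize}
\end{lem}

In (b) we say that we {\it extend} the smaller fan. Its ends are kept, but
its legs may change. Next is the two paths theorem \cite{Se80,Sh80,Th80}.

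\begin{lem}\label{2path}
Let $T=\{s_1,s_2,t_1,t_2\}$ be a set of four vertices of a graph $L$, and
suppose $|N_L(B)|\ge 4$ for every nonempty $B\subseteq V(L)-T$. If $L$ has
no disjoint $s_1$-$t_1$ and $s_2$-$t_2$ paths, then $L$ can be drawn without
crossings in a closed disc with $s_1,s_2,t_1,t_2$ on the boundary in this
order.
\end{lem}

When $(ii)$ of Theorem~\ref{HWY} fails, Euler's formula excludes the planar
outcome.

\begin{lem}\label{cross}
Let $G$ be a 5-connected graph in which every $K_4^-$ has $x_1$ as a vertex
of degree 3, and let $H=G-x_1$. Let $T=\{s_1,s_2,t_1,t_2\}$ be a set of four
vertices of $H$, and let $B\subseteq V(H)-T$ with $|B|\ge 2$ and
$N_H(B)\subseteq T$. Then $H$ has disjoint $s_1$-$t_1$ and $s_2$-$t_2$ paths
whose interiors are nonempty and contained in $B$.
\end{lem}

\pf Let $L$ be the graph on $B\cup T$ formed by the edges of $H$ with an end
in $B$. Since $H$ is 4-connected, every nonempty subset of $B$ has at least
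four neighbors in $L$. Suppose the paths do not exist. By Lemma~\ref{2path},
$L$ can be drawn in a disc with $T$ on the boundary. Let $d$ denote degree
in $L$; so $d(v)\ge 4$ for $v\in B$ and $d(v)\ge 1$ for $v\in T$. Put
$n=|B|$, $e=|E(L)|$ and $m=\sum_{v\in T}d(v)\ge 4$, and let $\tau$ be the
number of triangles in $L$.

By the hypothesis on $K_4^-$, the triangles of $L$ are edge-disjoint, and
each has at least two vertices not adjacent to $x_1$. Such a vertex $v$ lies
in at most $\lfloor d(v)/2\rfloor$ triangles. This number is at most
$d(v)-1$ if $v\in T$. It is at most $2(d(v)-4)$ if $v\in B$, because then
$d(v)\ge 5$. Hence
\[
2\tau\le \sum_{v\in B}2(d(v)-4)+\sum_{v\in T}(d(v)-1)=4e-8n-m-4 .
\]
So $\tau\le 2e-4n-4$, with equality only if $m=4$.

Join a new vertex outside the disc to all of $T$. The resulting connected
plane graph has $e+4$ edges, $e-n+1$ faces, and no new triangle. Summing
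face lengths gives $2(e+4)\ge 4(e-n+1)-\tau$. So $\tau\ge 2e-4n-4$, with
equality only if no face has length greater than 4.

Thus $m=4$, and the faces at the new vertex have length 4. That is, each
vertex of $T$ has exactly one neighbor in $B$, and consecutive vertices of
$T$ have the same one. Call this neighbor $w$. Then the nonempty set
$B-\{w\}$ has no neighbor other than $w$, a contradiction. \qed

\medskip

Fix two nonadjacent vertices $y_1,y_2$ of a graph, called the {\it poles}.
A {\it theta} is the union of three internally disjoint $y_1$-$y_2$ paths,
its {\it strands}. Each strand is ordered from $y_1$ to $y_2$, and $<$
refers to this order. A {\it chord} of a theta is a path with two distinct
ends on the theta and with no other vertex, and no edge, in the theta.

\begin{lem}\label{reroute}
Let $L$ be a graph containing a theta, and let $s,t\in V(L)$. If $L$ has an
$s$-$t$ path $X$ disjoint from a $y_1$-$y_2$ path $Y$, then $L$ has an
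$s$-$t$ path disjoint from a strand of some theta.
\end{lem}

\pf Take a counterexample with $|E(L)|$ minimum. Then
$E(L)=E(\Theta\cup X\cup Y)$ for every theta $\Theta$. Fix one theta
$\Theta$. We claim that it is the only one.

Each edge of $\Theta$ outside $X\cup Y$ lies in every theta. Now let $f$ be
an edge of both $\Theta$ and $X\cup Y$. If neither end of $f$ is a pole,
then $L/f$ satisfies the hypothesis and hence the conclusion, which lifts
to $L$. So one end of $f$ is a pole. That pole has degree 3 in $L$, and
again $f$ lies in every theta. This proves the claim.

Consequently no chord has both ends on one strand. Nor are there disjoint
chords from $a$ to $b'$ and from $a'$ to $b$ with $a<a'$ on one strand and
$b<b'$ on another. Either configuration would give a second theta.

The path $X$ meets $\Theta$; let $s'$ and $t'$ be its first and last
vertices on $\Theta$. Since every $s$-$t$ path meets all three strands, $s'$
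and $t'$ lie in the interiors of different strands $P_1,P_2$, and no chord
joins $P_1$ to $P_2$. Outside $\Theta$, the graph $X[s',t']\cup Y$ consists
of internally disjoint chords. By the previous paragraph, these chords and
the third strand can be drawn without crossings in a disc bounded by
$P_1\cup P_2$. But $s',y_1,t',y_2$ occur on the boundary in this order, so
$X[s',t']$ meets $Y$, a contradiction. \qed

\section{Three independent paths}

From now on, let $G,x_1,x_2,y_1,y_2$ be a counterexample to
Theorem~\ref{main}. Since $(ii)$ fails, Lemma~\ref{cross} applies to
$H:=G-x_1$. Since $(iii)$ fails, there are distinct
$z_0,z_1\in N(x_1)-\{x_2,y_1,y_2\}$ such that
\[
G':=G-\{x_1v: v\notin\{z_0,z_1,x_2,y_1,y_2\}\}
\]
has no $TK_5$. Both $H$ and $G'$ are 4-connected, and $F:=G-\{x_1,x_2\}$ is
3-connected. Put
\[
Z_1=\{z_0,z_1\},\qquad Z_2=N(x_2)-\{x_1,y_1,y_2\}.
\]
Thus $|Z_i|\ge 2$, and $x_i$ is adjacent in $G'$ to all of $Z_i$. Thetas and
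chords are taken in $F$, with poles $y_1,y_2$; a theta exists by Menger's
theorem. We note that
\begin{itemize}
\item[$(*)$] no 4-fan in $G'$ to $\{x_1,x_2,y_1,y_2\}$ is disjoint from the
interior of a $y_1$-$y_2$ path of $F$,
\end{itemize}
since the fan, the path and the $K_4^-$ would form a $TK_5$.

\begin{lem}\label{cycle}
In $F$, every $Z_1$-$Z_2$ path meets every cycle through $y_1$ and $y_2$.
\end{lem}

\pf Suppose a $Z_1$-$Z_2$ path $X$ misses such a cycle. Add to $F$ a vertex
$y_2'$ with the same neighbors as $y_2$; the new graph is 3-connected. The
cycle gives a 2-fan from $y_1$ to $X\cup\{y_2,y_2'\}$ with ends $y_2,y_2'$.
Extend it to a 3-fan, and identify $y_2'$ with $y_2$. We obtain a cycle $C$
in $F-X$ through both poles, and a path $R$ from $y_1$ to some $v\in X$
whose interior avoids $C\cup X$.

Now $R$ and $X$, with edges from the ends of $X$ to $x_1$ and $x_2$, form a
3-fan in $G'$ from $v$ to $C\cup\{x_1,x_2\}$ with ends $x_1,x_2,y_1$. Extend
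it to a 4-fan. The new end lies on $C-y_1$, so the new leg can be continued
to $y_2$ along one of the two $y_1$-$y_2$ paths in $C$. The other path
contradicts $(*)$. \qed

\medskip

For $i\in[2]$, an {\it $i$-link} of a theta $\Theta$ is a path in $F$ that
starts in $Z_i$ and meets $\Theta$ exactly in its last vertex, where it is
said to {\it end}. In particular, a vertex of $Z_i\cap\Theta$ is an
$i$-link. Since $F-\{y_1,y_2\}$ is connected, every vertex of $Z_i$ starts
an $i$-link that ends in the interior of a strand.

\begin{lem}\label{label}
The strands of each theta have a unique labeling $P_0,P_1,P_2$ such that,
for $i\in[2]$, all $i$-links end on $P_i$.
\end{lem}

\pf Say that a strand has type $i$ if an $i$-link ends in its interior. Both
types occur. No strand has both types, by Lemma~\ref{cycle} applied to the
cycle formed by the other two strands. It remains to exclude two strands
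$P,P'$ of the same type $i$.

In that case some $(3-i)$-link $R$ ends at an interior vertex $v$ of the
third strand $P''$. Let $W$ consist of $P,P',x_1,x_2$ and two $i$-links, one
ending in $P^\circ$ and one in $(P')^\circ$. As no strand has both types,
$R$ avoids $W$. So $P''$, $R$ and an edge at $x_{3-i}$ form a 3-fan in $G'$
from $v$ to $W$ with ends $y_1,y_2,x_{3-i}$. Extend it to a 4-fan. The new
leg can be continued to $x_i$ within $W-x_{3-i}$ while avoiding one of
$P,P'$. This contradicts $(*)$. \qed

\medskip

We always use this labeling. A {\it rung at $v$} is a chord from
$v\in P_1^\circ\cup P_2^\circ$ to $P_0^\circ$. A {\it jump} is a chord from
$P_1^\circ$ to $P_2^\circ$.

We shall often form a new theta by replacing $P_i$, where $i\in[2]$, with a
strand that contains a vertex of $Z_i$. By Lemma~\ref{cycle} applied to
$P_0\cup P_{3-i}$, no $(3-i)$-link meets the interior of the new strand. So
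{\it all $(3-i)$-links remain links, and the labels do not change}.

One such replacement is the following. If $v\in Z_i$ is not on $\Theta$,
take a 3-fan in $F$ from $v$ to $\Theta$. Its legs are $i$-links, so its
ends $r_1<r_2<r_3$ lie on $P_i$. To {\it insert} $v$ is to replace
$P_i[r_1,r_3]$ by the legs to $r_1$ and $r_3$. If $v$ is already on
$\Theta$, insertion changes nothing.

\begin{lem}\label{basic}
The following hold for every theta and every $i\in[2]$.
\begin{itemize}
\item[\rm (a)] No link meets the interior of a rung or a jump. A 1-link and
a 2-link can meet only in a pole.
\item[\rm (b)] No link ends at an end of a jump. In particular, no jump has
an end in $Z_1\cup Z_2$.
\item[\rm (c)] Inserting a vertex of $Z_i$ preserves every jump, and every
rung at a vertex of $Z_i$.
\item[\rm (d)] For each $v\in Z_i$, we can replace $P_i$ by a strand through
$v$ so that there is a rung at $v$.
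\item[\rm (e)] A $Z_1$-$Z_2$ path in $F$ that misses a strand contains a
jump.
\end{itemize}
\end{lem}

\pf A link meeting the interior of a chord can be diverted to either end of
the chord. So (a) follows from Lemmas~\ref{label} and \ref{cycle}.

Suppose an $i$-link ends at an end $v$ of a jump. Then $v$ reaches the poles
along $P_i$ and reaches $x_i$ along the link. It also reaches $x_{3-i}$
along the jump, $P_{3-i}^\circ$ and a $(3-i)$-link. By (a), these paths form
a 4-fan avoiding $P_0^\circ$, contrary to $(*)$. This proves (b).

For (c), insert $v$ by a fan with ends $r_1<r_2<r_3$. By (a), its legs avoid
the interiors of all rungs and jumps. If a jump had an end in
$P_i(r_1,r_3)$, it could be continued along $P_i(r_1,r_3)$ and the middle
leg to $v$, contrary to (b) for the new theta. A rung at a vertex of
$Z_i\cap P_i(r_1,r_3)$ would become an $i$-link ending in $P_0^\circ$,
contrary to Lemma~\ref{label}.

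For (d), insert $v$, and extend the two halves of $P_i$ to a 3-fan in $F$
from $v$ to $P_0\cup P_{3-i}$. Take the legs to the poles as the new strand.
The third leg is a rung, by (b).

The path in (e) avoids the poles, and meets the theta by Lemma~\ref{cycle}.
It does so first in $P_1^\circ$ and last in $P_2^\circ$. Hence it misses
$P_0$ and contains a jump. \qed

\section{Substructure}

Our aim is to find two rungs at a vertex of $Z_i$ while keeping a given
jump. We first obtain a 4-fan. This is the only place where the choice of
$K_4^-$ allowed in $(iii)$ is used.

\begin{lem}\label{fourfan}
For every theta, every $i\in[2]$ and every $v\in Z_i\cap P_i$, there is a
4-fan in $F$ from $v$ to $C:=P_0\cup P_{3-i}$.
\end{lem}

\pf By Lemma~\ref{basic}(d), we may assume that there is a rung $Q$ from $v$
to some $r\in P_0^\circ$. Suppose the fan does not exist. Then a set $S$ of
at most three vertices of $F-v$ meets all $v$-$C$ paths in $F$. So
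$S=\{s_0,s_1,s_2\}$ with $s_0\in Q-v$, $s_1\in P_i[y_1,v)$ and
$s_2\in P_i(v,y_2]$. Let $B$ be the component of $F-S$ containing $v$. It
avoids $C$, $P_i[y_1,s_1]$, $P_i[s_2,y_2]$ and $Q[s_0,r]$. Since $H$ is
4-connected, $B$ contains a vertex of $Z_2$. Hence $i=2$, by
Lemma~\ref{cycle}.

\medskip
{\it Case} 1. $|B|\ge 2$.

By Lemma~\ref{cross}, there are disjoint paths $R_1$ from $s_1$ to $s_2$ and
$R_2$ from $x_2$ to $s_0$, with nonempty interiors in $B$. Replace
$P_2[s_1,s_2]$ by $R_1$. Then $(R_2-x_2)\cup Q[s_0,r]$ is a 2-link ending in
$P_0^\circ$. As $B$ is connected, it contains a 2-link from $v$ to
$R_1^\circ$. These two links contradict Lemma~\ref{label}.

\medskip
{\it Case} 2. $B=\{v\}$.

Since $v$ has degree at least 5 in $G$, it is adjacent to both $x_1$ and
$x_2$. Insert a vertex $u\in Z_2-\{v\}$. By Lemma~\ref{basic}(c), $Q$ is
still a rung at $v$. By the symmetry between the poles, assume $u<v$ on
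$P_2$. We have $y_1v\notin E(G)$, since a $K_4$ containing $x_1$ would give
$(ii)$. So $x_1,x_2,y_1,v$ induce a $K_4^-$ with missing edge $y_1v$.

As $(iii)$ fails, Section 3 also applies with $v$ in place of $y_2$, for a
suitable new pair $z_0,z_1$ and the same graph $F$. The paths
\[
P_2[y_1,v],\qquad P_0[y_1,r]\cup Q,\qquad P_1\cup P_2[v,y_2]
\]
form a theta with poles $y_1,v$. The first and third of these paths have the
neighbors $u$ and $y_2$ of $x_2$ in their interiors. This contradicts
Lemma~\ref{label}. \qed

\begin{lem}\label{rungs}
Let $J$ be a jump of a theta, with ends $p_1\in P_1$ and $p_2\in P_2$. Let
$i\in[2]$, and suppose that an $i$-link ends in $P_i(p_i,y_2]$. Then $P_i$
can be replaced so that $J$ is still a jump and
\begin{itemize}
\item $P_i$ contains vertices $u_i,v_i\in Z_i$ with $u_i<v_i$ and $p_i<v_i$;
\item there are two rungs at $v_i$ that meet only in $v_i$.
\end{itemize}
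\end{lem}

\pf Put $C=P_0\cup P_{3-i}$, and let $v$ be the first vertex of the given
link. If $v$ is not on the theta, extend the link to a 3-fan and use that
fan to insert $v$. Its last end is after $p_i$. So by Lemma~\ref{basic}(c),
$J$ is still a jump and $p_i<v$. We may assume that
\begin{itemize}
\item[(1)] there are two rungs at $v$ that meet only in $v$.
\end{itemize}
To see this, use Lemma~\ref{fourfan} to extend $P_i[p_i,y_2]$ to a 4-fan in
$F$ from $v$ to $C\cup J\cup P_i[y_1,p_i]$. Replace $P_i[p_i,y_2]$ by the
legs to $p_i$ and $y_2$, and let $R$ be either of the other legs. If $R$
ends in $P_{3-i}^\circ\cup(J-p_i)$, then $R\cup J$ contains a jump with end
$v$. If $R$ ends at $w\in P_i[y_1,p_i)$, replace $P_i[w,v]$ by $R$; then $J$
and the leg to $p_i$ form a jump with end $v$. Both contradict
Lemma~\ref{basic}(b). So $R$ is a rung, and we have (1).

\medskip

Insert a vertex $v'\in Z_i-\{v\}$. This preserves $J$ and both rungs at $v$.
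If $v'<v$, take $u_i=v'$ and $v_i=v$. So assume $v<v'$. Put
$D=P_i[y_1,v)$ and $W=(C\cup J\cup\{v\})-D$. We claim that
\begin{itemize}
\item[(2)] $F-D$ has a 4-fan from $v'$ to $W$.
\end{itemize}
Otherwise, a set $S$ of at most three vertices other than $v'$ meets all
$v'$-$W$ paths in $F-D$. Let $B$ be the component of $F-D-S$ containing
$v'$; it avoids $W$. One vertex of $S$ lies on $P_i(v',y_2]$. Hence one of
the rungs in (1), say $Q$, has at most one vertex in $S$. Both ends of $Q$
are in $W$, so $Q$ avoids $B$.

By Lemma~\ref{fourfan} applied to $v'$, we have $|N_F(B)|\ge 4$, so $B$ has a
neighbor $w\in D$. A path from $w$ through $B$ to $v'$ contains a chord from
$w$ to some $t\in P_i(v,y_2)$, and this chord avoids $Q$. Replace $P_i[w,t]$
by the chord. Now $Q$ and the old path $P_i[v,t]$ are $i$-links ending in
the interiors of different strands. This contradicts Lemma~\ref{label} and
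proves (2).

\medskip

By (2), extend $P_i[v,y_2]$ to a 4-fan in $F-D$ from $v'$ to $W$. Replace
$P_i[v,y_2]$ by the legs to $v$ and $y_2$. By Lemma~\ref{basic}(b), neither
of the other legs ends in $P_{3-i}^\circ\cup(J-p_i)$, so both are rungs.
Take $u_i=v$ and $v_i=v'$. \qed

\section{Finding $TK_5$}

We first show that $x_1$ and $x_2$ cannot attach on the same side of a jump.

\begin{lem}\label{sides}
Let $J$ be a jump of a theta, with ends $p_1\in P_1$ and $p_2\in P_2$. Then,
for some $i\in[2]$, all $i$-links end in $P_i[y_1,p_i)$ and all
$(3-i)$-links end in $P_{3-i}(p_{3-i},y_2]$.
\end{lem}

\pf Suppose not. No link ends at $p_1$ or $p_2$. So, by the symmetry between
the poles, we may assume that for each $i\in[2]$ some $i$-link ends in
$P_i(p_i,y_2]$. Apply Lemma~\ref{rungs} with $i=1$. This preserves the
2-links, so we can then apply it with $i=2$.

The rungs at $v_1$ avoid the new $P_2$, the rungs at $v_1$ and $v_2$ avoid
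$J$, and a rung at $v_1$ can meet a rung at $v_2$ only on $P_0$. Indeed, any
violation would give a jump with end $v_1$ or $v_2$, contrary to
Lemma~\ref{basic}(b).

Let $Q_i,Q_i'$ be the rungs at $v_i$, with ends $q_i<q_i'$ on $P_0$. The
structure is symmetric in the two indices, so assume $q_1\le q_2$. Then
$q_1$ precedes both $q_1'$ and $q_2'$. Take the triangle $x_1x_2y_2$, the
edges $x_1v_1$ and $x_2v_2$, the paths $P_1[v_1,y_2]$ and $P_2[v_2,y_2]$,
and the three paths
\[
\begin{array}{ll}
Q_1'\cup P_0[q_1',q_2']\cup Q_2' & \mbox{from $v_1$ to $v_2$,}\\[2pt]
Q_1\cup P_0[y_1,q_1]\cup y_1x_2 & \mbox{from $v_1$ to $x_2$,}\\[2pt]
P_2[p_2,v_2]\cup J\cup P_1[p_1,u_1]\cup u_1x_1 & \mbox{from $v_2$ to $x_1$.}
\end{array}
\]
Their union is a $TK_5$ in $G'$ with branch vertices $x_1,x_2,y_2,v_1,v_2$,
a contradiction. \qed

\medskip

\noindent{\it Proof of Theorem~\ref{main}.}
Call $A\subseteq V(F)$ a {\it cap} if $|N_F(A)|=3$, $A$ contains one pole,
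and $A\cup N_F(A)$ contains $Z_1$ but contains neither the other pole nor a
vertex of $Z_2$. We will construct a cap, and a smaller one if a cap is
given. To treat both tasks together, we define a subgraph $F_0$ of $F$.

If there is no cap, let $F_0=F$.

Otherwise, we are in the {\it cap case}. Let $A$ be a minimal cap, put
$S=N_F(A)$, and name the poles so that $y_1\in A$. Fix $u\in Z_2$. By
Lemma~\ref{basic}(d), take a theta $\Theta_0$ through $u$ with a rung $Q$ at
$u$. For $j=0,1,2$, its strand $P_j$ has exactly one vertex $s_j$ in $S$;
put $T_j=P_j[s_j,y_2]$. Let $F_0$ be the union of $T_0,T_1,T_2$ and all
edges of $F$ with an end in $A$. Then $\Theta_0\subseteq F_0$, and
\begin{itemize}
\item[(1)] in the cap case, every theta in $F_0$ has $T_j\subseteq P_j$ for
$j=0,1,2$, and each of its jumps in $F_0$ meets $A$ and lies in $A\cup S$.
\end{itemize}
Indeed, a theta in $F_0$ contains the three paths $T_j$, one on each strand.
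The strand containing $T_2$ passes through $u$, so it is $P_2$. The path $Q$
starts outside $A\cup S$ and has no interior vertex in $S$, so it avoids
$A$. It is therefore a chord of this theta from $u$ to $T_0-y_2$, and
Lemma~\ref{basic}(b) gives $T_0\subseteq P_0$. Finally, every edge of $F_0$
outside the theta has an end in $A$. This proves (1).

\medskip

We claim that, in both cases,
\begin{itemize}
\item[(2)] $F_0$ contains a theta together with a jump.
\end{itemize}
Suppose there is no cap. Apply Lemma~\ref{cross} with
$T=\{z_0,y_1,x_2,y_2\}$ and $B=V(H)-T$. Here $|B|\ge2$, since $H$ is
4-connected and is not $K_5$. We get a $z_0$-$x_2$ path disjoint from a
$y_1$-$y_2$ path. Delete $x_2$, and apply Lemma~\ref{reroute} and
Lemma~\ref{basic}(e) to obtain (2).

In the cap case, let $B=A-\{y_1\}$. As $B$ avoids $Z_2$, we have
$N_H(B)\subseteq S\cup\{y_1\}$. By Lemma~\ref{label}, $s_0,s_2\notin Z_1$;
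so $B$ contains some $z\in Z_1$. If $B=\{z\}$, then $zs_2$ is an edge. This
edge is either a 1-link of $\Theta_0$ ending in $P_2^\circ$ or a jump with
end $z$, and both are impossible. So $|B|\ge 2$. Lemma~\ref{cross} gives
disjoint $s_1$-$s_2$ and $y_1$-$s_0$ paths through $B$. Continue the latter
along $T_0$, and apply Lemma~\ref{reroute} in $F_0$. We obtain a theta and an
$s_1$-$s_2$ path missing one of its strands. By (1), that strand is $P_0$
and the path contains a jump. This proves (2).

\medskip

For a theta $\Theta$, let $K(\Theta)$ be the union of the components of
$F-\Theta$ that meet $Z_1$. Choose a theta $\Theta$ with a jump $J$, both in
$F_0$, so that $K:=K(\Theta)$ has as many vertices as possible. In the cap
case $S\subseteq\Theta$, so $K\subseteq A$. Thus, in both cases, all 1-links
lie in $F_0$. Let $p_1\in P_1$ and $p_2\in P_2$ be the ends of $J$. By
Lemma~\ref{sides}, we may assume that
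\begin{itemize}
\item[(3)] all 1-links end in $P_1[y_1,p_1)$, and all 2-links end in
$P_2(p_2,y_2]$.
\end{itemize}
If there is no cap, this is a matter of naming the poles. In the cap case it
is forced, since $p_2\le s_2<u$ by (1).

Let $a$ be the last vertex of $P_1$ at which a 1-link ends; so $y_1<a<p_1$.
Then
\begin{itemize}
\item[(4)] $L:=F_0-K-a$ contains no theta.
\end{itemize}
For, let $a'$ be the successor of $a$ on $P_1$. There is a path in $L-P_0$
from $a'$ to $Z_2$: follow $P_1$ to $p_1$, then $J$, then $P_2^\circ$ and a
2-link (the link $u$ in the cap case). If (4) fails, Lemma~\ref{reroute}
gives a theta $\Theta'$ in $L$ and an $a'$-$Z_2$ path in $L$ missing one of
its strands. Add to this path the edge $a'a$ and a 1-link of $\Theta$ ending
at $a$. By Lemma~\ref{basic}(e), the resulting path contains a jump of
$\Theta'$, which lies in $F_0$. But $K(\Theta')\supseteq K\cup\{a\}$,
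contrary to the choice of $\Theta$. So (4) holds.

\medskip

By (4) and Menger's theorem, the poles are separated in $F_0-K$ by a set
$S'=\{s_0',s_1',s_2'\}$ with $s_j'\in P_j^\circ$ and $s_1'=a$. In the cap case
we may take $s_j'\le s_j$ for all $j$, since a $y_1$-$y_2$ path in $F_0$
that meets $T_j-y_2$ must contain $s_j$. Let $A_0$ be the component of
$F_0-K-S'$ containing $y_1$, and put $A'=A_0\cup K$. The vertices of
$\Theta$ in $A'$ are exactly those on the paths $P_j[y_1,s_j')$.

In the cap case, $A_0$ avoids $S$, so $A'\subseteq A$. Hence, in both cases,
every edge of $F$ with an end in $A'$ belongs to $F_0$. The choice of $a$
gives $N_F(K)\subseteq P_1[y_1,a]$ and $Z_1\subseteq K\cup P_1[y_1,a]$.
Therefore
\[
N_F(A')=S'\qquad\mbox{and}\qquad Z_1\subseteq A'\cup S'.
\]
The path $J$ starts at $p_1\notin A'\cup S'$ and has no interior vertex in
$S'$, so it avoids $A'$. In particular, $s_2'\le p_2$. By (3), every 2-link
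ends outside $A'\cup S'$. It then avoids $S'$, and hence also $A'$. So no
vertex of $Z_2$ is in $A'\cup S'$.

Thus $A'$ is a cap. We are therefore in the cap case, and $A'\subseteq A$.
By (1), $J$ meets $A$, whereas it avoids $A'$. This contradicts the
minimality of $A$, and completes the proof of Theorems~\ref{main} and
\ref{HWY}. \qed

\end{document}
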